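# The optimal convergence rate for the fast-reaction approximation of the triangular SKT system in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Iida–Mimura–Ninomiya approximation of the triangular Shigesada–Kawasaki–Teramoto (SKT) system converges at rate $O(\varepsilon)$, uniformly up to the boundary and the initial time. This holds in every dimension, for large and ill-prepared data. For smooth data, the same rate holds for all interior space derivatives. We show that the rate is optimal, and that it can fail up to the boundary in $H^s$, $s>3/2$, and in $C^{1+\gamma}$. We also obtain global classical solutions of the triangular SKT system without self-diffusion in every dimension.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth bounded connected domain with outer normal $n$, and let $\Omega_t=(0,t)\times\Omega$. Let
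$$f(u,v)=r_u-d_{11}u-d_{12}v,\qquad g(u,v)=r_v-d_{21}u-d_{22}v,$$
with nonnegative coefficients and $d_{22}>0$. Let $d_A,d_B,d_v,S>0$, and let $h,k$ be smooth positive functions on $[0,\infty)$ with $h+k=S$. For $0<\varepsilon\le1$ consider
$$
\begin{cases}
\partial_tu_A^\varepsilon-d_A\Delta u_A^\varepsilon=f(u^\varepsilon,v^\varepsilon)u_A^\varepsilon+Q^\varepsilon/\varepsilon,\\
\partial_tu_B^\varepsilon-(d_A+d_B)\Delta u_B^\varepsilon=f(u^\varepsilon,v^\varepsilon)u_B^\varepsilon-Q^\varepsilon/\varepsilon,\\
\partial_tv^\varepsilon-d_v\Delta v^\varepsilon=g(u^\varepsilon,v^\varepsilon)v^\varepsilon,
\end{cases}\tag{1}
$$
with homogeneous Neumann conditions, where
$$u^\varepsilon=u_A^\varepsilon+u_B^\varepsilon,\qquad Q^\varepsilon=k(v^\varepsilon)u_B^\varepsilon-h(v^\varepsilon)u_A^\varepsilon .$$

Throughout, the initial data $u_{A,0},u_{B,0},v_0$ are nonnegative, belong to $C^{2+\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$, and have zero normal derivative. Put $u_0=u_{A,0}+u_{B,0}$ and $Q_0=Q^\varepsilon(0)$. The data are *well prepared* if $Q_0=0$. We do not assume this.

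System (1) has a unique global nonnegative classical solution, and $v^\varepsilon\le M:=\max(\|v_0\|_\infty,r_v/d_{22})$. Indeed, the first two right-hand sides are at most $(r_u+S/\varepsilon)u^\varepsilon$, which excludes blow-up for fixed $\varepsilon$.

With $\theta=h/S$ and $\mu=d_A+d_B\theta$, the formal limit of (1) is
$$
\begin{cases}
\partial_tu-\Delta(\mu(v)u)=f(u,v)u,\\
\partial_tv-d_v\Delta v=g(u,v)v,
\end{cases}
\qquad \partial_nu=\partial_nv=0,\qquad (u,v)(0)=(u_0,v_0).\tag{2}
$$
The *SKT case* is $\mu(v)=d_u+\sigma v$ on $[0,M]$, with $d_u,\sigma>0$. We write $U^\varepsilon=u^\varepsilon-u$ and $V^\varepsilon=v^\varepsilon-v$.

### 1.2. Previous results

Iida, Mimura and Ninomiya [IMN] introduced (1). They obtained an $O(\varepsilon)$ error in $L^2$ for well-prepared data, conditionally on uniform bounds. Convergence without a rate was studied in [CD, DT]. Morgan, Soresina, Tang and Tran [MSTT] proved the rate $\varepsilon^{1/2}$ in $L^2$ for a related two-dimensional model. Brocchieri and Corrias [BC] proved conditional rates for a variant of (1).

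The best unconditional result I know is Theorem 1 of Bouton [B]. In the SKT case, with all $d_{ij}>0$, it gives the following bounds for $(U^\varepsilon,V^\varepsilon)$.

| Dimension | Norm | Bound |
|---|---|---|
| $d\le4$ | $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ | $C\varepsilon^{1/2}$ |
| $d\le4$ | $L^2(\Omega_T)$ | $C(\Vert Q_0\Vert_{L^2}\,\varepsilon^{1/2}+\varepsilon)$ |
| $d\le3$, smooth data | $L^\infty(0,T;H^l(\omega))$, $\omega\Subset\Omega$ | $C(\Vert Q_0\Vert_{H^{l+1}}\,\varepsilon^{1/2}+\varepsilon)$ |

For (2) in the SKT case, global strong solutions were obtained by Lou, Ni and Wu [LNW] for $d=2$, and by Bouton, Desvillettes and Dietert [BDD] for $d\le4$. The results I know in higher dimensions require small cross-diffusion or added self-diffusion; see the accounts in [BDD, Be].

### 1.3. New results

Fix $T>0$. Constants $C$ are independent of $\varepsilon$. They may depend on $T$, $\Omega$, the coefficients, the exponents involved, and a bound for the $C^{2+\alpha}$ norms of the data.

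**Theorem 1.** *Let $d\ge1$ be arbitrary.*

**(a)** *System (2) has a unique nonnegative solution in $C^{2+\alpha,1+\alpha/2}([0,T]\times\overline\Omega)$. Since $T$ is arbitrary, this solution is global.*

**(b)** *For every $p\in(1,\infty)$,*
$$\|U^\varepsilon\|_{L^\infty(\Omega_T)}+\|\nabla U^\varepsilon\|_{L^2(\Omega_T)}+\|V^\varepsilon\|_{W^{2,1}_p(\Omega_T)}\le C\varepsilon,\tag{3}$$
$$\|Q^\varepsilon-e^{-St/\varepsilon}Q_0\|_{L^\infty(\Omega_T)}\le C\varepsilon.\tag{4}$$
*Moreover, for every $\kappa>1/2$ and $0<t\le T$,*
$$\|\nabla U^\varepsilon(t)\|_{L^\infty(\Omega)}\le C\varepsilon\,t^{-\kappa}.\tag{5}$$

**(c)** *If the data also belong to $C^\infty(\Omega)$, then for every $l\in\mathbb N$ and $\omega\Subset\Omega$,*
$$\sup_{0\le t\le T}\big(\|U^\varepsilon(t)\|_{C^l(\overline\omega)}+\|V^\varepsilon(t)\|_{C^l(\overline\omega)}\big)\le C\varepsilon .$$
*Here $C$ also depends on $l$, $\omega$, and finitely many derivatives of the data near $\overline\omega$.*

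Thus all three bounds in the table become $C\varepsilon$, in every dimension. The next theorem shows that this is sharp. Define
$$R=\big(\partial_t-(d_A+d_B)\Delta-f(u,v)\big)\big(\theta(v)u\big),\tag{6}$$
and let $\mathrm{II}(X,Y)=X\cdot\nabla_Yn$ be the second fundamental form of $\partial\Omega$.

**Theorem 2.**

**(a)** *If $Q_0$ is nonconstant, or if $R(t,\cdot)$ is nonconstant for some $t\in[0,T]$, then*
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\|U^\varepsilon\|_{L^1(\Omega_T)}>0 .$$

**(b)** *In the SKT case, suppose that $d\ge2$ and $\mathrm{II}(\nabla u_0,\nabla v_0)\not\equiv0$ on $\partial\Omega$. Then the hypothesis of (a) holds. Moreover, for all small $\tau>0$, all $s>3/2$ and all $\gamma>0$,*
$$\varepsilon^{-1}\|U^\varepsilon\|_{L^2(\tau,T;H^s(\Omega))}\to\infty,\qquad \varepsilon^{-1}\sup_{\tau\le t\le T}\|U^\varepsilon(t)\|_{C^{1+\gamma}(\overline\Omega)}\to\infty .$$
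*Every $\Omega$ with $d\ge2$ admits smooth well-prepared data satisfying this hypothesis.*

Some hypothesis is needed in (a), since $U^\varepsilon\equiv0$ for spatially constant data. By (b), the restriction to $\omega\Subset\Omega$ in [B] and in Theorem 1(c) cannot be removed when $l\ge2$ and $d\ge2$.

### 1.4. Method

We first show that $v^\varepsilon$ is uniformly Hölder continuous, before any higher integrability of $u^\varepsilon$ is known (§3). This uses the potential $w$ of [BDD]. Proving Hölder continuity of the coefficient first is a strategy also used for chemotaxis with local sensing [FS, JLZ].

Next we prove a maximal regularity estimate for the switching operator that is uniform in $\varepsilon$ (§4). Combined with duality, as in [PS, CDF], it gives uniform bounds (§5). The initial layer is subtracted as in [B, §4], and our weighted unknowns are related to the entropies of [DT].

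Finally, an elliptic corrector reduces the error estimate to the maximum principle (§6). The same corrector detects the boundary obstruction (§8).

## 2. Notation and standard tools

Put
$$a=d_A,\quad b=d_A+d_B,\quad \delta=\varepsilon/S,\quad \lambda(t)=e^{-t/\delta},\quad \vartheta=\theta(v^\varepsilon),\quad f^\varepsilon=f(u^\varepsilon,v^\varepsilon),$$
$$y=(u_A^\varepsilon,u_B^\varepsilon),\qquad q=Q^\varepsilon/S=(1-\vartheta)y_2-\vartheta y_1,\qquad q_0=Q_0/S.$$
There is $\theta_*>0$, independent of $\varepsilon$, with $\theta_*\le\vartheta\le1-\theta_*$. We drop the superscript on $U$ and $V$.

Let $\mathbf 1=(1,1)$, $\mathbf e=(1,-1)$, and
$$D=\operatorname{diag}(a,b),\qquad \Pi=\operatorname{diag}(1-\vartheta,\vartheta),\qquad K=\begin{pmatrix}\vartheta&-\vartheta\\-(1-\vartheta)&1-\vartheta\end{pmatrix}.$$
Write $D_i$ and $\pi_i$ for the diagonal entries of $D$ and $\Pi$. Then $K\mathbf 1=0$, $K^T\mathbf e=\mathbf e$ and $K^T\Pi=\Pi K$. Define
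$$\mathcal L=\partial_t-D\Delta+\delta^{-1}K,\qquad \mathcal M=\partial_t-D\Delta+\delta^{-1}K^T .$$
The first two equations of (1) read $\mathcal My=f^\varepsilon y$. The product rule gives
$$\Pi^{-1}\mathcal M(\Pi\phi)=(\mathcal L+\mathcal B_\vartheta)\phi,\qquad 
(\mathcal B_\vartheta\phi)_i=-\frac{2D_i\nabla\pi_i}{\pi_i}\cdot\nabla\phi_i+\frac{\partial_t\pi_i-D_i\Delta\pi_i}{\pi_i}\,\phi_i.\tag{7}$$

All boundary value problems below carry homogeneous Neumann conditions. We write $\mathcal C^s$ for the parabolic Hölder space $C^{s,s/2}([0,T]\times\overline\Omega)$. We use the following known facts.

**Scalar theory.** We use the $W^{2,1}_p$ and Schauder estimates for scalar parabolic equations, and the embedding
$$\|\psi\|_{\mathcal C^\nu}+\|\nabla\psi\|_{\mathcal C^\nu}\le C\|\psi\|_{W^{2,1}_p(\Omega_T)},\qquad 0<\nu<1-\tfrac{d+2}p;\tag{8}$$
see [LSU, Li].

**Heat kernel.** Let $P_s=e^{s\Delta}$ be the Neumann heat semigroup. Its kernel $p_s(x,\cdot)$ is a probability density. For $s$ in any bounded interval,
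$$p_s(x,z)\ge C^{-1}s^{-d/2}e^{-C|x-z|^2/s},\qquad |\nabla_x^jp_s(x,z)|\le Cs^{-(d+j)/2}e^{-|x-z|^2/(Cs)}\quad(0\le j\le3);\tag{9}$$
see [GS, EI]. Since $P_s1=1$, it follows that for $0\le\gamma\le1$,
$$\|P_s\psi-\psi\|_\infty+\sum_{j=1}^3s^{j/2}\|\nabla^jP_s\psi\|_\infty\le Cs^{\gamma/2}\|\psi\|_{C^{0,\gamma}(\overline\Omega)}.\tag{10}$$
For $\gamma=0$ the last norm is the supremum norm.

**Lamberton's theorem** [La]. Let $A\ge0$ be self-adjoint on $L^2(X)$, with $X$ a $\sigma$-finite measure space. Suppose that $e^{-tA}$ is a contraction in every $L^r$ norm, $1\le r\le\infty$. For $1<p<\infty$, the solution of $\partial_t\phi+A\phi=F$, $\phi(0)=0$, satisfies
$$\|\partial_t\phi\|_{L^p((0,T)\times X)}\le C\|F\|_{L^p((0,T)\times X)}.\tag{11}$$
The constant can be taken independent of $A$ and $X$. Otherwise, the direct sum of a sequence of operators with unbounded constants would contradict the theorem.

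## 3. Uniform Hölder continuity of $v^\varepsilon$

**Proposition 3.** *There is $\gamma\in(0,1)$, independent of $\varepsilon$, such that $\|v^\varepsilon\|_{\mathcal C^\gamma}\le C$.*

*Proof.* **Step 1: a potential.** Let $\tilde y=e^{-r_ut}y$ and $\tilde u=\tilde y_1+\tilde y_2$. Let $m$ solve
$$\partial_tm-a\Delta m=(r_u-f^\varepsilon)\tilde u,\qquad m(0)=0.$$
Then $m\ge0$ and $\partial_t(\tilde u+m)=\Delta(a\tilde y_1+b\tilde y_2+am)$. Set
$$w(t)=\int_0^t(a\tilde y_1+b\tilde y_2+am)\,ds.$$
We have
$$\Delta w=\tilde u+m-u_0.\tag{12}$$
Consequently $\partial_tw-a\Delta w\ge0$ and $\partial_tw-b\Delta w\le N:=b\|u_0\|_\infty$. By comparison,
$$P_{as}w(t-s)\le w(t)\le P_{bs}w(t-s)+Ns\qquad(0\le s\le t).\tag{13}$$
In particular, $0\le w(t)\le Nt$.

**Step 2: $w$ is uniformly Hölder in space.** This also follows from [BDD, Theorem 4], but we give a short proof. For $\gamma\in(0,1)$ let
$$H=\sup_{t\le T}\ \sup_{x\ne x'}\frac{|w(t,x)-w(t,x')|}{|x-x'|^\gamma},$$
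which is finite for each $\varepsilon$. Fix $t$ and $x\neq x'$, and put $r=|x-x'|$. If $r^2\ge t$, then $w(t,x)-w(t,x')\le Nr^2$.

If $r^2<t$, put $\rho_1=p_{br^2}(x,\cdot)$ and $\rho_2=p_{ar^2}(x',\cdot)$. By (13),
$$w(t,x)-w(t,x')\le\int_\Omega w(t-r^2)\,(\rho_1-\rho_2)+Nr^2.$$
By (9), both densities are at least $C^{-1}r^{-d}$ on $B(x,r)\cap\Omega$, a set of measure at least $C^{-1}r^d$. Hence the functions $\rho_\pm=(\rho_1-\rho_2)_\pm$ have a common mass $\mathfrak m\le1-\eta$, for a uniform $\eta\in(0,1)$. Also by (9),
$$\int_\Omega|z-x|\,(\rho_1+\rho_2)(z)\,dz\le C_1r.$$
If $\mathfrak m>0$, Hölder's inequality gives
$$
\begin{aligned}
\int_\Omega w(t-r^2)(\rho_1-\rho_2)&\le\frac H{\mathfrak m}\iint|z-z'|^\gamma\rho_+(z)\rho_-(z')\,dz\,dz'\\
&\le H\mathfrak m^{1-\gamma}\Big(\frac1{\mathfrak m}\iint|z-z'|\,\rho_+(z)\rho_-(z')\,dz\,dz'\Big)^\gamma\\
&\le H(1-\eta)^{1-\gamma}(C_1r)^\gamma .
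\end{aligned}
$$
The final bound is trivial if $\mathfrak m=0$. Choose $\gamma$ so small that $(1-\eta)^{1-\gamma}C_1^\gamma\le1-\eta/2$. Then
$$H\le(1-\eta/2)H+N(\operatorname{diam}\Omega)^{2-\gamma},$$
so $H\le C$.

**Step 3: transfer to $v^\varepsilon$.** By (12), $0\le u^\varepsilon\le e^{r_uT}(\Delta w+u_0)$. Since $P_s\Delta w=\Delta P_sw$, Step 2 and (10) give
$$\|P_su^\varepsilon(t)\|_\infty\le Cs^{-1+\gamma/2}.$$
The source $\Gamma=g(u^\varepsilon,v^\varepsilon)v^\varepsilon$ satisfies $|\Gamma|\le C(1+u^\varepsilon)$. Writing $P_s=P_{s/2}P_{s/2}$ and using positivity and (10), we get
$$\|\nabla^jP_s\Gamma(t)\|_\infty\le Cs^{-1+(\gamma-j)/2},\qquad j=0,1,2.$$

Now use Duhamel's formula,
$$v^\varepsilon(t)=P_{d_vt}v_0+\int_0^tP_{d_vs}\Gamma(t-s)\,ds.$$
The first term is bounded in $\mathcal C^{2+\alpha}$. An increment of the integral over a spatial distance $r$ is at most
$$C\int_0^\infty s^{-1+\gamma/2}\min(1,rs^{-1/2})\,ds\le Cr^\gamma .$$
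An increment over a time $\tau$ is at most
$$C\int_0^\tau s^{-1+\gamma/2}\,ds+C\int_0^\infty s^{-1+\gamma/2}\min(1,\tau/s)\,ds\le C\tau^{\gamma/2}.\qquad\square$$

## 4. Maximal regularity, uniformly in $\delta$

In this section $\vartheta$ is any function with values in $[\theta_*,1-\theta_*]$ and $\|\vartheta\|_{\mathcal C^\gamma}\le\Lambda$. Let
$$(\mathcal B\phi)_i=B_i\cdot\nabla\phi_i+B_i^0\phi_i,\qquad |B_i|,|B^0_i|\le\Lambda,$$
and define
$$\mathcal N_t(\phi)=\|\phi\|_{W^{2,1}_p(\Omega_t)}+\delta^{-1}\|\phi_1-\phi_2\|_{L^p(\Omega_t)}.$$

**Proposition 4.** *Let $1<p<\infty$ and $F\in L^p(\Omega_T)^2$. The unique $W^{2,1}_p$ solution of $(\mathcal L+\mathcal B)\phi=F$, $\phi(0)=0$, satisfies*
$$\mathcal N_t(\phi)\le C\|F\|_{L^p(\Omega_t)}\qquad(0<t\le T),\tag{14}$$
*where $C$ depends only on $p,a,b,\theta_*,\gamma,\Lambda,\Omega,T$. If $F\ge0$, then $\phi\ge0$.*

*Proof.* For fixed $\delta$, the operator is a lower-order perturbation of two heat operators, which gives existence and uniqueness. The off-diagonal entries of $K$ are nonpositive, so positivity is the maximum principle for cooperative systems. It remains to prove (14).

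**Constant $\vartheta$ and $\mathcal B=0$.** Give $X=\Omega\times\{1,2\}$ the measure $\pi_i\,dx$ on the $i$-th copy of $\Omega$. Then $-D\Delta+\delta^{-1}K$ is the self-adjoint operator associated with the form
$$\int_\Omega\Big(\sum_i\pi_iD_i|\nabla\phi_i|^2+\delta^{-1}\pi_1\pi_2(\phi_1-\phi_2)^2\Big),\qquad \phi\in H^1(\Omega)^2.$$
Truncating both components to $[0,1]$ does not increase this form. It is therefore a Dirichlet form, and its semigroup contracts every $L^r(X)$. By (11), $\|\partial_t\phi\|_p\le C\|F\|_p$.

Put $G=F-\partial_t\phi$. The difference $z=\phi_1-\phi_2$ solves
$$-\Delta z+\delta^{-1}\Big(\frac\vartheta a+\frac{1-\vartheta}b\Big)z=\frac{G_1}a-\frac{G_2}b.$$
For $\beta>0$, the operator $\beta(\beta-\Delta)^{-1}$ is a contraction on $L^p(\Omega)$. Hence $\delta^{-1}\|z\|_p\le C\|F\|_p$. The equations now bound $\Delta\phi_i$, and elliptic regularity gives (14). The constant $C_0$ in this case is independent of $\delta$ and of the value of $\vartheta$. It is also independent of $t$, as one sees by replacing $F$ with zero after time $t$.

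**General case.** Choose a finite smooth partition of unity $(\zeta_j)$ on $[0,T]\times\overline\Omega$, and constants $\vartheta_j\in[\theta_*,1-\theta_*]$, such that
$$\partial_n\zeta_j=0,\qquad |\vartheta-\vartheta_j|\le\eta\ \text{ on }\operatorname{supp}\zeta_j .$$
To obtain the boundary condition, take bump functions that are constant along normals near $\partial\Omega$, and divide by their sum. The partition depends only on $\eta,\gamma,\Lambda,\Omega,T$.

Let $\mathcal L_j$ be the operator $\mathcal L$ with coefficient $\vartheta_j$. Then
$$\mathcal L_j(\zeta_j\phi)=\zeta_j(F-\mathcal B\phi)+[\partial_t-D\Delta,\zeta_j]\phi+\delta^{-1}(\vartheta_j-\vartheta)\,\zeta_j(\phi_1-\phi_2)\mathbf 1 .$$
The last term has $L^p$ norm at most $2\eta\,\mathcal N_t(\zeta_j\phi)$. With $\eta=1/(4C_0)$ it can be absorbed in the constant-coefficient estimate. Summing over $j$ gives
$$\mathcal N_t(\phi)\le C\big(\|F\|_{L^p(\Omega_t)}+\|\phi\|_{L^p(\Omega_t)}+\|\nabla\phi\|_{L^p(\Omega_t)}\big).$$
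The gradient term is absorbed by interpolation. Since $\phi(0)=0$,
$$\|\phi(t)\|_p^p\le T^{p-1}\|\partial_t\phi\|^p_{L^p(\Omega_t)}\le C\|F\|_{L^p(\Omega_t)}^p+C\int_0^t\|\phi(s)\|_p^p\,ds .$$
Gronwall's lemma bounds the remaining term, and (14) follows. $\square$

## 5. Uniform bounds and the limit system

We return to $\vartheta=\theta(v^\varepsilon)$. By Proposition 3, Proposition 4 applies with constants independent of $\varepsilon$.

Remove the initial layer by setting
$$\hat y=y+\lambda q_0\mathbf e,\qquad \hat q=q-\lambda q_0=(1-\vartheta)\hat y_2-\vartheta\hat y_1 .$$
Then $\hat y_1+\hat y_2=u^\varepsilon$ and $\partial_n\hat y=0$. Since $K^T\mathbf e=\mathbf e$ and $\lambda'=-\lambda/\delta$,
$$\mathcal M\hat y=f^\varepsilon y-\lambda(\Delta q_0)D\mathbf e,\qquad \hat y(0)=u_0\,\Pi(0)\mathbf 1.\tag{15}$$

**Proposition 5.** *For every $p\in(1,\infty)$,*
$$\|\hat y\|_{W^{2,1}_p(\Omega_T)}+\delta^{-1}\|\hat q\|_{L^p(\Omega_T)}+\|v^\varepsilon\|_{\mathcal C^{2+\alpha}}\le C .$$
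*In particular, $u^\varepsilon$ is bounded in $W^{2,1}_p(\Omega_T)$ and in $L^\infty(\Omega_T)$.*

*Proof.* Let $0\le\Phi\in C_c^\infty(\Omega_T)$, and solve the backward problem
$$-\partial_t\psi-D\Delta\psi+\delta^{-1}K\psi-r_u\psi=\Phi\mathbf 1,\qquad\psi(T)=0 .$$
Proposition 4, with time reversed and exponent $p'$, gives $\psi\ge0$ and $\|\psi(0)\|_{L^{p'}(\Omega)}\le C\|\Phi\|_{L^{p'}(\Omega_T)}$. Since $f^\varepsilon\le r_u$,
$$\iint_{\Omega_T}u^\varepsilon\Phi=\int_\Omega y(0)\cdot\psi(0)+\iint_{\Omega_T}(f^\varepsilon-r_u)\,y\cdot\psi\le C\|\Phi\|_{L^{p'}(\Omega_T)} .$$
Thus $y$ is bounded in every $L^p(\Omega_T)$, $p<\infty$. The equation for $v^\varepsilon$ then bounds $v^\varepsilon$ in every $W^{2,1}_p$, and (8) bounds $\nabla v^\varepsilon$ in $L^\infty$. The same bounds hold for $\vartheta$.

Let $\phi=\Pi^{-1}\hat y$. It is bounded in every $L^p$. By (7) and (15),
$$(\mathcal L+\mathcal B_\vartheta)\phi=\Pi^{-1}\big(f^\varepsilon y-\lambda(\Delta q_0)D\mathbf e\big),\qquad\phi(0)=u_0\mathbf 1.\tag{16}$$
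By Hölder's inequality, the right-hand side and the zero-order term of $\mathcal B_\vartheta\phi$ are bounded in every $L^p$. The first-order coefficients of $\mathcal B_\vartheta$ are bounded. Also, $\mathcal L(u_0\mathbf 1)=-(\Delta u_0)D\mathbf 1$ is bounded.

Apply Proposition 4 to $\phi-u_0\mathbf 1$, treating the zero-order term as a source. This gives $\mathcal N_T(\phi)\le C$ for every $p$. Since $\hat y=\Pi\phi$ and $\hat q=\pi_1\pi_2(\phi_2-\phi_1)$, the first two bounds follow. Finally, $g(u^\varepsilon,v^\varepsilon)v^\varepsilon$ is bounded in $\mathcal C^\alpha$ by (8), and the Schauder estimate gives the third. $\square$

**Existence in Theorem 1(a).** Adding the first two equations of (1) gives
$$\partial_tu^\varepsilon=\Delta\big(\mu(v^\varepsilon)u^\varepsilon+(b-a)(\hat q+\lambda q_0)\big)+f^\varepsilon u^\varepsilon.\tag{17}$$
Along a subsequence, $(u^\varepsilon,v^\varepsilon)$ converges weakly in every $W^{2,1}_p$, and uniformly together with its gradient. Since $\hat q+\lambda q_0\to0$ in $L^p$, the limit $(u,v)$ is a nonnegative strong solution of (2), with $\|v\|_{\mathcal C^{2+\alpha}}\le C$. In the equation
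$$\partial_tu-\mu(v)\Delta u=2\nabla(\mu(v))\cdot\nabla u+u\,\Delta(\mu(v))+f(u,v)u,$$
the right-hand side is bounded in $\mathcal C^\alpha$. Hence $\|u\|_{\mathcal C^{2+\alpha}}\le C$.

The proof of (3) below applies to any nonnegative $\mathcal C^{2+\alpha}$ solution of (2), with constants depending on its norm. Every such solution is therefore the limit of $(u^\varepsilon,v^\varepsilon)$, which will prove uniqueness.

Applying Schauder estimates alternately to $v$ and $u$ shows that such a solution is smooth on $(0,T]\times\overline\Omega$. We need to quantify this near $t=0$.

**Lemma 6.** *For $0<t\le T$, the function $R$ in (6) satisfies*
$$\|R(t)\|_\infty\le C,\qquad\|\partial_tR(t)\|_\infty\le Ct^{-1+\alpha/4},\qquad\|\nabla R(t)\|_\infty\le Ct^{-1/2+\alpha/8}.$$

*Proof.* The first bound is immediate. Let $\beta=\alpha/4$, and let $|\cdot|_{s;\tau}$ denote the parabolic Hölder norm of order $s$ on $[\tau,T]\times\overline\Omega$.

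Suppose that $\|Y\|_{\mathcal C^\alpha}\le C$, and that for $t>0$ the function $Y$ is a smooth Neumann solution of $\partial_tY-\mathcal AY=\Phi$. Here $\mathcal A$ is either $d_v\Delta$ or $\Delta(\mu(v)\,\cdot\,)$, so its coefficients are bounded in $\mathcal C^\alpha$. We claim that, for $0<\tau<T/2$,
$$|Y|_{2+\beta;2\tau}\le C\tau^{-1+(\alpha-\beta)/2}+C\tau^{-\beta/2}|\Phi|_{\beta;\tau}.\tag{18}$$

Let $Y_\tau=P_\tau Y(0)$. By (10) and interpolation,
$$\|Y_\tau\|_{C^\alpha}\le C,\qquad\|Y_\tau\|_{C^2}\le C\tau^{-1+\alpha/2},\qquad\|Y_\tau\|_{C^{2+\beta}}\le C\tau^{-1+(\alpha-\beta)/2}.$$
On $[\tau,2\tau]\times\overline\Omega$, the difference $Y-Y_\tau$ is $O(\tau^{\alpha/2})$ in the supremum norm and bounded in the $\alpha$-Hölder norm. It is therefore $O(\tau^{(\alpha-\beta)/2})$ in the $\beta$-Hölder norm.

Let $\zeta(t)$ be a cutoff at scale $\tau$, equal to $0$ for $t\le\tau$ and to $1$ for $t\ge2\tau$. Then
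$$(\partial_t-\mathcal A)\big(\zeta(Y-Y_\tau)\big)=\zeta'(Y-Y_\tau)+\zeta\mathcal AY_\tau+\zeta\Phi .$$
The $\mathcal C^\beta$ norm of this source is bounded by the right-hand side of (18). The Schauder estimate proves the claim.

Apply (18) to $Y=\partial_tv$, whose source $\partial_t(g(u,v)v)$ is bounded in $\mathcal C^\alpha$. This gives
$$|\partial_tv|_{2+\beta;\tau}\le C\tau^{-1+(\alpha-\beta)/2}.$$
Next apply it to $Y=\partial_tu$, whose source is $\Delta(\mu'(v)u\,\partial_tv)+\partial_t(f(u,v)u)$. We obtain
$$|\partial_tu|_{2+\beta;\tau}+|\partial_tv|_{2+\beta;\tau}\le C\tau^{-1+\alpha/2-\beta}=C\tau^{-1+\alpha/4}.$$
Differentiating (6) in time now gives the bound for $\partial_tR$.

Since $\partial_t(u,v)$ is bounded, interpolation gives $\|\nabla\partial_t(u,v)(t)\|_\infty\le Ct^{-1/2+\alpha/8}$. Using (2) to eliminate $\Delta u$ and $\Delta v$, we can write $R$ as a smooth function of $(u,v,\nabla u,\nabla v,\partial_tu,\partial_tv)$. The bound for $\nabla R$ follows. $\square$

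## 6. Proof of Theorem 1(b)

### 6.1. The corrector

Put
$$\xi=\Big(\frac1a,-\frac1b\Big),\qquad c=\frac\vartheta a+\frac{1-\vartheta}b=\frac{\mu(v^\varepsilon)}{ab}\ge\frac1b .$$
This choice gives $D\xi=\mathbf e$ and $K^T\xi=c\,\mathbf e$. Hence, for any scalar function $\chi$,
$$\mathcal M(\chi\xi)=(\partial_t\chi)\,\xi+(-\Delta\chi+\delta^{-1}c\chi)\,\mathbf e.\tag{19}$$
For each $t$, let $\chi(t)$ solve
$$-\Delta\chi+\delta^{-1}c\chi=(1-\lambda)R,\qquad\partial_n\chi=0.\tag{20}$$
Then $\chi(0)=0$. For fixed $\delta$, the right-hand side has a bounded time derivative, by Lemma 6 and the inequality $1-\lambda\le t/\delta$. Thus $\chi\in W^{2,1}_p(\Omega_T)$ for every $p<\infty$.

**Lemma 7.** *For $0<t\le T$,*
$$\|\chi(t)\|_\infty\le C\delta,\qquad\|\partial_t\chi(t)\|_\infty\le C\big(\lambda(t)+\delta t^{-1+\alpha/4}\big),\tag{21}$$
$$\|\nabla\chi(t)\|_\infty+\delta^{-1/2}\big\|\big(\chi-\delta(1-\lambda)R/c\big)(t)\big\|_\infty\le C\delta\,t^{-1/2+\alpha/8}.\tag{22}$$

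*Proof.* By the maximum principle, $(-\Delta+\delta^{-1}c)^{-1}$ has norm at most $b\delta$ on $L^\infty(\Omega)$. This gives the first bound. The second follows from Lemma 6, the boundedness of $\partial_tc$, and
$$(-\Delta+\delta^{-1}c)\,\partial_t\chi=(1-\lambda)\partial_tR+\delta^{-1}\lambda R-\delta^{-1}(\partial_tc)\chi .$$

For (22), fix $t$ and put $\rho=(1-\lambda)R/c$. Then $L:=\|\rho\|_{C^1}\le Ct^{-1/2+\alpha/8}$. The function $\psi=\chi-\delta P_\delta\rho$ satisfies the Neumann condition and
$$(-\Delta+\delta^{-1}c)\psi=c(\rho-P_\delta\rho)+\delta\Delta P_\delta\rho .$$
By (10), the right-hand side is bounded by $C\delta^{1/2}L$. Hence $\|\psi\|_\infty\le C\delta^{3/2}L$ and $\|\Delta\psi\|_\infty\le C\delta^{1/2}L$. The identity
$$\psi=P_\delta\psi-\int_0^\delta P_s\Delta\psi\,ds$$
and (10) give $\|\nabla\psi\|_\infty\le C\delta L$. Finally, (10) gives $\|\nabla P_\delta\rho\|_\infty\le CL$ and $\|P_\delta\rho-\rho\|_\infty\le C\delta^{1/2}L$. These bounds prove (22). $\square$

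### 6.2. The error equation

Let
$$\bar y=\big((1-\theta(v))u,\ \theta(v)u\big),\qquad J=(\vartheta-\theta(v))u,$$
so that $u\Pi\mathbf 1=\bar y-J\mathbf e$. By (2) and (6),
$$(\partial_t-D\Delta)\bar y=f(u,v)\bar y-R\mathbf e.$$
Since $K^T\Pi\mathbf 1=0$, it follows that
$$\mathcal M(u\Pi\mathbf 1)=f(u,v)\bar y-R\mathbf e-(\partial_t-D\Delta)(J\mathbf e).\tag{23}$$

Define the error
$$E=\hat y-u\Pi\mathbf 1-\chi\xi .$$
It satisfies $E(0)=0$ and $\partial_nE=0$, and
$$U=E_1+E_2+\Big(\frac1a-\frac1b\Big)\chi,\qquad\hat q=(1-\vartheta)E_2-\vartheta E_1-c\chi.\tag{24}$$
Combine (15), (19), (20) and (23), and substitute $y=E+\bar y-J\mathbf e+\chi\xi-\lambda q_0\mathbf e$. The result is $\mathcal ME=F+G$, where
$$
\begin{aligned}
F&=\lambda\big[(R-f^\varepsilon q_0)\mathbf e-(\Delta q_0)D\mathbf e\big]+(f^\varepsilon\chi-\partial_t\chi)\,\xi,\\
G&=f^\varepsilon E+(f^\varepsilon-f(u,v))\,\bar y+(\partial_t-D\Delta-f^\varepsilon)(J\mathbf e).
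\end{aligned}
$$

By (21), $\|F(t)\|_\infty\le C(\lambda(t)+\delta t^{-1+\alpha/4})$. Therefore
$$\int_0^T\|F(t)\|_\infty\,dt\le C\delta,\qquad\|F(t)\|_\infty\le C\delta/t.\tag{25}$$

To estimate $G$, note that
$$\partial_tV-d_v\Delta V=\big(g(u^\varepsilon,v^\varepsilon)-d_{22}v\big)V-d_{21}vU,\qquad V(0)=0.\tag{26}$$
The coefficients are bounded, so
$$\|V\|_{W^{2,1}_p(\Omega_t)}\le C\|U\|_{L^p(\Omega_t)}\qquad(t\le T).\tag{27}$$
Moreover, $J$ is the product of $V$ and $u\int_0^1\theta'(v+sV)\,ds$, and the second factor is bounded in $\mathcal C^{2+\alpha}$. With (21) and (24), this gives
$$\|G\|_{L^p(\Omega_t)}\le C\big(\delta+\|E\|_{L^p(\Omega_t)}\big).\tag{28}$$

### 6.3. The uniform estimate

Let $\varphi=\Pi^{-1}E$. By (7),
$$(\mathcal L+\mathcal B_\vartheta)\varphi=\Pi^{-1}(F+G),\qquad\varphi(0)=0.\tag{29}$$
By Proposition 5, all coefficients of $\mathcal B_\vartheta$ are bounded by a uniform constant $\Lambda$. Split $\varphi=\varphi^F+\varphi^G$ according to the two sources.

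Since $K\mathbf 1=0$, the function
$$\Big(e^{\Lambda t}\int_0^t\|\Pi^{-1}F(s)\|_\infty\,ds\Big)\mathbf 1$$
is a supersolution for both $\varphi^F$ and $-\varphi^F$. The positivity statement of Proposition 4 and (25) give $|\varphi^F|\le C\delta$.

Take $p>d+2$. Apply (14) and (8) with $G$ replaced by zero after time $t$. This gives $\|\varphi^G(t)\|_\infty\le C\|G\|_{L^p(\Omega_t)}$. By (28),
$$\|E(t)\|_\infty^p\le C\delta^p+C\int_0^t\|E(s)\|_\infty^p\,ds .$$
Gronwall's lemma, followed by (28), yields
$$\|E\|_{L^\infty(\Omega_T)}\le C\delta,\qquad\|G\|_{L^p(\Omega_T)}\le C\delta\quad\text{for every }p<\infty.\tag{30}$$

Now (21), (24) and (27) give (4) and the bounds for $\|U\|_{L^\infty}$ and $\|V\|_{W^{2,1}_p}$ in (3). This also proves uniqueness in Theorem 1(a).

### 6.4. Gradient estimates

Multiply (29) by $\Pi\varphi$ and integrate over $\Omega_T$. The singular term contributes $\delta^{-1}\pi_1\pi_2(\varphi_1-\varphi_2)^2\ge0$. Since $\partial_t\vartheta$ and $\nabla\vartheta$ are bounded, Young's inequality, (25) and (30) give
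$$\|\nabla\varphi\|^2_{L^2(\Omega_T)}\le C\|\varphi\|_{L^2(\Omega_T)}^2+C\|\varphi\|_{L^\infty(\Omega_T)}\|F+G\|_{L^1(\Omega_T)}\le C\delta^2 .$$
The weight in (22) is square integrable, so $\|\nabla\chi\|_{L^2(\Omega_T)}\le C\delta$ as well. By (24), this completes the proof of (3).

For $0<\tau\le T$, choose $\zeta(t)$ equal to $0$ for $t\le\tau/2$ and to $1$ for $t\ge\tau$, with $0\le\zeta\le1$ and $|\zeta'|\le C/\tau$. By (25) and (30),
$$\|(\mathcal L+\mathcal B_\vartheta)(\zeta\varphi)\|_{L^p(\Omega_T)}\le C\delta/\tau.$$
Proposition 4 gives
$$\|\zeta E\|_{W^{2,1}_p(\Omega_T)}\le C\delta/\tau\qquad\text{for every }p<\infty.\tag{31}$$
Since $\nabla(\zeta E)$ vanishes at $t=0$, its Hölder continuity in time from (8) gives
$$\|\nabla E(\tau)\|_\infty\le C\delta\,\tau^{\nu/2-1}\qquad\text{for every }\nu\in(0,1).$$
Together with (22) and (24), this proves (5). $\square$

## 7. Proof of Theorem 1(c)

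For fixed $\varepsilon$, local Schauder estimates show that the solution of (1) is smooth on $[0,T]\times\Omega$.

Let $\mathcal X_j$ be the class of $\varepsilon$-dependent functions whose space derivatives of order at most $j$ are bounded in $L^p((0,T)\times\omega)$, uniformly in $\varepsilon$, for all $p<\infty$ and all $\omega\Subset\Omega$. This class is closed under products, and under composition of bounded members with smooth functions.

**Step 1: uniform interior smoothness.** Let $\phi=\Pi^{-1}\hat y$, as in (16). We prove by induction that, for all $j\ge0$,
$$\phi,\ v^\varepsilon\in\mathcal X_{j+2},\qquad\partial_t\phi,\ \partial_tv^\varepsilon,\ \delta^{-1}(\phi_1-\phi_2)\in\mathcal X_j.\tag{32}$$
The case $j=0$ was obtained in the proof of Proposition 5. Assume (32) for $j-1$. Let $\zeta\in C_c^\infty(\Omega)$, and let $\beta$ be a multi-index with $|\beta|=j$.

The function $\zeta\partial^\beta(v^\varepsilon-v_0)$ has zero initial value and solves a heat equation whose source is bounded in every $L^p$. This proves the assertions on $v^\varepsilon$. The coefficients of $\mathcal B_\vartheta$ therefore lie in $\mathcal X_j$, and (16) gives $\mathcal L(\phi-u_0\mathbf 1)\in\mathcal X_j$.

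The commutator $[\mathcal L,\zeta\partial^\beta](\phi-u_0\mathbf 1)$ contains two kinds of terms. Those coming from $\Delta$ involve at most $j+1$ derivatives of $\phi-u_0\mathbf 1$. Those coming from $K$ are constant multiples of
$$\zeta\,(\partial^{\beta'}\vartheta)\ \delta^{-1}\partial^{\beta-\beta'}(\phi_1-\phi_2)\,\mathbf 1,\qquad0\ne\beta'\le\beta .$$
Both kinds are bounded in every $L^p$ by the induction hypothesis. Proposition 4, applied to $\zeta\partial^\beta(\phi-u_0\mathbf 1)$, proves (32).

Consequently $\hat q/\delta\in\mathcal X_j$ for all $j$. By Sobolev embedding, all space derivatives of $u^\varepsilon$ and $v^\varepsilon$ are uniformly bounded on $[0,T]\times\omega$. The limit $(u,v)$ inherits these bounds.

**Step 2: the error.** Put $\sigma^\varepsilon=\int_0^1\mu'(v+sV)\,ds$. Subtracting the first equation of (2) from (17) gives
$$\partial_tU=\Delta\big(\mu(v^\varepsilon)U+\sigma^\varepsilon uV\big)+(b-a)\Delta(\hat q+\lambda q_0)+(f^\varepsilon-d_{11}u)U-d_{12}uV.\tag{33}$$
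Set
$$W=U/\delta-(b-a)(1-\lambda)\Delta q_0,\qquad Z=V/\delta .$$
Both vanish at $t=0$. In the equation for $W$, the term $\delta^{-1}\lambda\Delta q_0$ cancels. Thus (26) and (33) take the form
$$
\begin{aligned}
\partial_tW&=\Delta\big(\mu(v^\varepsilon)W+\sigma^\varepsilon uZ\big)+c_1W+c_2Z+\Phi_1,\\
\partial_tZ&=d_v\Delta Z+c_3W+c_4Z+\Phi_2 .
\end{aligned}
$$
By Step 1, all space derivatives of the coefficients are locally uniformly bounded, and $\Phi_1,\Phi_2\in\mathcal X_j$ for all $j$.

By (3), $W$ and $Z$ are bounded in $L^2(0,T;H^1_{\rm loc})$. Suppose they are bounded in $L^2(0,T;H^{j+1}_{\rm loc})$, and let $|\beta|=j$. The scalar $W^{2,1}_2$ estimate for $\zeta\partial^\beta Z$ bounds $Z$ in
$$L^2(0,T;H^{j+2}_{\rm loc})\cap H^1(0,T;H^j_{\rm loc}).$$
It follows that $(\partial_t-\mu(v^\varepsilon)\Delta)(\zeta\partial^\beta W)$ is bounded in $L^2(\Omega_T)$. The scalar estimate then bounds $W$ in the same space.

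By induction, $W$ and $Z$ are bounded in $H^1(0,T;H^j_{\rm loc})$ for every $j$. Sobolev embedding proves (c). $\square$

## 8. Proof of Theorem 2

### Part (a)

The second component of (15) is
$$\hat q/\delta=-(\partial_t-b\Delta)\hat y_2+f^\varepsilon y_2+b\lambda\Delta q_0 .$$
By §6, $\hat y_2\to\theta(v)u$ uniformly. By Proposition 5, the convergence is also weak in $W^{2,1}_2$. Since $\lambda\to0$ in $L^2(0,T)$,
$$\hat q/\delta\rightharpoonup-R\quad\text{in }L^2(\Omega_T).\tag{34}$$

Suppose that $\|U\|_{L^1(\Omega_T)}=o(\delta)$ along a sequence $\varepsilon\to0$. By (3) and (27), both $U/\delta$ and $V/\delta$ then tend to zero in $L^2(\Omega_T)$.

Let $\psi$ be a nonconstant Neumann eigenfunction of $-\Delta$, and let $\eta\in C_c^\infty([0,T))$. Test (33) with $\delta^{-1}\eta(t)\psi(x)$, and move all derivatives onto the test function. The terms containing $U$ or $V$ tend to zero. The measures $\delta^{-1}\lambda(t)\,dt$ converge to the Dirac mass at $0$. Using (34) and dividing by the nonzero eigenvalue, we obtain
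$$\int_0^T\eta(t)\int_\Omega R(t)\psi\,dx\,dt=\eta(0)\int_\Omega q_0\psi\,dx .$$
Since $\eta$ is arbitrary and $R$ is continuous, $\int_\Omega R(t)\psi=0$ for all $t$. It then follows that $\int_\Omega q_0\psi=0$.

This holds for every nonconstant eigenfunction. Hence $q_0$ and every $R(t,\cdot)$ are constant, contrary to the hypothesis.

### Part (b)

**Step 1: computing $\partial_nR$.** Let $t>0$. Every smooth function of $(u,v)$ has zero normal derivative, and so does its time derivative. Thus (2) gives
$$\partial_n\Delta v=\partial_n\Delta(\mu(v)u)=0.$$
Since $(b-a)\theta(v)u=\mu(v)u-au$,
$$\partial_nR=-b\,\partial_n\Delta(\theta(v)u)=\frac{ab}{b-a}\,\partial_n\Delta u .$$

In the SKT case, $\Delta(\mu(v)u)=\mu(v)\Delta u+2\sigma\nabla u\cdot\nabla v+\sigma u\Delta v$. Taking the normal derivative gives
$$0=\mu(v)\,\partial_n\Delta u+2\sigma\,\partial_n(\nabla u\cdot\nabla v).$$
Differentiating $\nabla u\cdot n=0$ along the tangent vector $\nabla v$ gives $\nabla^2u(n,\nabla v)=-\mathrm{II}(\nabla u,\nabla v)$. The same holds with $u$ and $v$ exchanged. Hence $\partial_n(\nabla u\cdot\nabla v)=-2\,\mathrm{II}(\nabla u,\nabla v)$, and
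$$\partial_nR=\frac{4ab\sigma}{(b-a)\mu(v)}\ \mathrm{II}(\nabla u,\nabla v)\qquad\text{on }(0,T]\times\partial\Omega.$$

The gradients $\nabla u$ and $\nabla v$ are continuous up to $t=0$. By the hypothesis, $\partial_nR(\tau)\not\equiv0$ for all small $\tau>0$. In particular, $R(\tau,\cdot)$ is nonconstant, so the hypothesis of (a) holds.

**Step 2: the obstruction.** Fix such a $\tau<T$. We may assume that $s\le2$ and $\gamma<1$. Suppose that $U/\delta$ is bounded, along a sequence $\varepsilon\to0$, in one of the two norms in the statement.

By (31) and (8), $E/\delta$ is bounded in both norms. Since $a\ne b$, (24) shows that $\chi/\delta$ is bounded in the chosen norm. By (22) and (3),
$$\chi/\delta\to abR/\mu(v)\qquad\text{uniformly on }[\tau,T]\times\overline\Omega .$$

The condition $\partial_n(\chi/\delta)=0$ passes to the limit. In the first case, this follows from weak convergence and the continuity of the normal trace on $H^s(\Omega)$, $s>3/2$. In the second case, it follows from the Arzelà–Ascoli theorem. Since $\partial_nv=0$, we get $\partial_nR=0$ on $[\tau,T]\times\partial\Omega$. This contradicts Step 1.

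**Step 3: examples.** Let $x_0\in\partial\Omega$ be a point farthest from the origin. Then $\mathrm{II}$ is positive definite at $x_0$. Choose $u_0=v_0$ smooth, nonnegative, constant along normals near $\partial\Omega$, and with $\nabla u_0(x_0)\ne0$. After multiplying by a small constant if necessary, its values lie in the range where $\mu$ is affine. Put
$$u_{B,0}=\theta(v_0)u_0,\qquad u_{A,0}=(1-\theta(v_0))u_0.$$
Then $Q_0=0$ and $\mathrm{II}(\nabla u_0,\nabla v_0)(x_0)>0$. $\square$
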